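\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{reduction}[theorem]{Reduction}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MEC}{\mathrm{MEC}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\Safety}{\mathrm{Safety}}
\newcommand{\Buchi}{\textup{B\"uchi}}
\newcommand{\coBuchi}{\textup{coB\"uchi}}
\newcommand{\para}[1]{\smallskip\noindent\emph{#1}}

\title{Disjunction is Harder than Conjunction: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

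\begin{document}
\maketitle

\begin{abstract}
Model checking a graph or a Markov decision process (MDP) against a Streett or a
Rabin objective takes polynomial time. Chatterjee, Dvo\v{r}\'ak, Henzinger, and
Loitzenbauer showed that, under fine-grained hypotheses, the Rabin problem is
polynomially harder, and they separated other objectives, as well as the two
models, in the same way. We give a short, self-contained proof of these
separations. The longest part of the original argument, the algorithm for Streett
objectives, becomes one partition-refinement loop driven by plain graph searches.
It is deterministic and takes $O(\min(n^2,m^{3/2})+b\log n)$ time for $n$ vertices,
$m$ edges, and an objective of size $b$, which also removes a factor
$\sqrt{\log n}$ from the original bound for sparse MDPs. The loop needs no algorithm
for maximal end-components; it computes them as a special case. All lower bounds
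come from one two-layer construction.
\end{abstract}

\section{Introduction}

In model checking we are given a finite description of a system and must decide
whether it can meet a specification. Specifications are usually assembled from many
small requirements, so it matters how the cost of the check depends on the way these
are combined.

\para{Models and objectives.}
Graphs describe systems with nondeterministic choices, and MDPs add random choices.
A requirement, or \emph{objective}, may ask that a set of vertices be visited
(reachability), avoided (safety), visited infinitely often (B\"uchi), or visited
finitely often (coB\"uchi). Streett objectives are conjunctions of conditions
``coB\"uchi or B\"uchi''. Rabin objectives are their complements.

\para{Algorithmic questions.}
We want the set of vertices from which the objective can be met with probability~1.
In an MDP a disjunction has two readings. A \emph{disjunctive objective} lets the
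satisfied disjunct depend on the play, while a \emph{disjunctive query} fixes it in
advance. Throughout, $n$ and $m$ count vertices and edges, $k$ counts the combined
objectives, $b$ is the total size of the sets defining them, and $\MEC$ is the time
needed to find the maximal end-components of an MDP.

\para{Previous results.}
Chatterjee, Dvo\v{r}\'ak, Henzinger, and Loitzenbauer~\cite{CDHL} separated pairs of
these problems by proving a conditional lower bound for one that exceeds an upper
bound for the other. Their lower bounds use four constructions. Their central upper
bound is $O(\min(n^2,m\sqrt{m\log n})+b\log n)$ for MDPs with Streett objectives. It
is developed through four algorithms, which call the end-component algorithms
of~\cite{CH} and extend the Streett algorithms for graphs of~\cite{HT,CHL}.
Later, Chatterjee, Dvo\v{r}\'ak, Henzinger, and Svozil~\cite{CDHS} obtained expected
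time $\widetilde O(m+b)$ from a randomized structure for decremental strongly
connected components~\cite{BPW}. A deterministic structure with total time
$m^{1+o(1)}$ is now known as well~\cite{Brand}. That route is faster on sparse
inputs, but it rests on much heavier tools and does not give the $O(n^2)$ term on
dense ones.

\para{Our results.}
We prove the separation theorem of~\cite{CDHL}, with both its algorithms and its
lower bounds, from first principles.

\begin{theorem}\label{thm:main}
For each problem in Table~\ref{tab:main}, a deterministic algorithm computes the
almost-sure winning set within the time shown. The problems marked $\triangle$ are
triangle-hard and those marked \textup{OV} are OV-hard
\textup{(Definition~\ref{def:hard})}. Hence, for every $\varepsilon>0$:
\begin{enumerate}
\item under the combinatorial Boolean matrix multiplication conjecture, no problem
marked $\triangle$ has a combinatorial $O(n^{3-\varepsilon})$ or
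$O((kn^2)^{1-\varepsilon})$ time algorithm, even when $m=\Theta(n^2)$;
\item under the Orthogonal Vectors conjecture, no problem marked \textup{OV} has an
$O(m^{2-\varepsilon})$ or $O((km)^{1-\varepsilon})$ time algorithm.
\end{enumerate}
\end{theorem}

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.2}
\caption{Running times, up to constant factors, and hardness. Here
$\mu=\min(n^2,m^{3/2})$, and $\MEC=O(\mu)$.}\label{tab:main}
\smallskip
\begin{tabular}{@{}llllll@{}}
\toprule
Objectives & Combination & \multicolumn{2}{l}{Graphs} & \multicolumn{2}{l}{MDPs}\\
\midrule
Reach, B\"uchi & disj.\ objective & $m+b$ & & $\MEC+b$ & \\
 & disj.\ query & $m+b$ & & $km+\MEC$ & $\triangle$, OV\\
\midrule
Safety & conjunction & $m+b$ & & $m+b$ & \\
 & disj.\ objective & $km$ & $\triangle$ & --- & $\triangle$, OV\\
 & disj.\ query & $km$ & $\triangle$ & $km$ & $\triangle$, OV\\
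\midrule
B\"uchi, coB\"uchi, 1-pair Rabin & conjunction & $m+b$ & & $\MEC+b$ & \\
coB\"uchi, 1-pair Streett & disj.\ obj./query & $km$ & $\triangle$ & $km+\MEC$ & $\triangle$, OV\\
Singleton coB\"uchi & disj.\ obj./query & $m$ & & $km+\MEC$ & OV\\
\midrule
1-pair Streett & conjunction (Streett) & $\mu+b\log n$ & & $\mu+b\log n$ & \\
1-pair Rabin & disj.\ obj.\ (Rabin)/query & $km$ & $\triangle$ & $k\cdot\MEC$ & $\triangle$, OV\\
\bottomrule
\end{tabular}
\end{table}

The last two rows separate Streett from Rabin objectives in both models. The other
rows for conjunctions and disjunctions give the remaining objective separations.
Reachability queries, B\"uchi queries, and singleton coB\"uchi objectives separate
graphs from MDPs. One side claim of~\cite{CDHL}, about non-emptiness, needs a
correction that affects no separation (Remark~\ref{rem:nonempty}).

\para{Technical contributions.}

\emph{Algorithms.}
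Our Streett algorithm has a single operation: cut a block of a partition in two. A
random vertex that has lost a successor is handled exactly like a vertex that
violates a Streett pair. The algorithm therefore computes no attractors and needs no
end-component subroutine. Moreover, it may use \emph{any} cut that edges cross in at
most one direction. The algorithms of~\cite{HT,CHL,CDHL} look for a small top or
bottom strongly connected component and charge the work to it. We instead observe
that a long search certifies that \emph{both} halves of every such cut are large.
This removes the component computations and the lock-step searches, and one short
correctness proof covers the dense and the sparse case.

The ingredients have earlier sources. The counters for Streett pairs and the
smaller-half rule are from Henzinger and Telle~\cite{HT}. Doubling a degree threshold
is the idea behind the hierarchical decomposition of~\cite{HKW,CH,CHL}. Searches with
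a fixed budget $\sqrt m$, started at vertices that lost an edge and used to refine a
partition, are how Chechik et al.~\cite{CHILP} compute 2-connected subgraphs.
Interleaving the treatment of random edges and Streett pairs is from~\cite{CDHL}. Our
reachability algorithm streamlines the one in~\cite{CDHL}, and
Sections~\ref{sec:rabin} and~\ref{sec:singleton} are short versions of arguments
given there.

\emph{Conditional lower bounds.}
We encode part of the input in the target sets instead of the edges. The reductions
from triangles and from orthogonal vectors then share one two-layer MDP, and a single
statement about its end-components covers safety, coB\"uchi, and Rabin objectives.
Reachability and B\"uchi queries follow by stopping the play at a random time, a
familiar device from stochastic games~\cite{Condon}.

\para{Outline.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:safety}
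and~\ref{sec:reach} contain all lower bounds and the reachability algorithm.
Section~\ref{sec:streett} treats Streett objectives, and Sections~\ref{sec:rabin}
and~\ref{sec:singleton} supply the remaining upper bounds.

\section{Preliminaries}\label{sec:prelim}

\para{MDPs and graphs.}
An MDP $P$ is a directed graph $G=(V,E)$ in which each vertex either belongs to
\emph{player~1} or is \emph{random}. A random vertex carries a distribution that gives
each of its successors positive probability. A graph is an MDP without random
vertices. Loops are allowed and parallel edges are not. Every vertex has a successor,
so $m\ge n$. We write $G[S]$ for the subgraph induced by $S$ and $e(S)$ for its number
of edges.

\para{Plays and strategies.}
A \emph{play} is an infinite path, and $\Inf$ is the set of vertices it visits
infinitely often. A \emph{strategy} picks the next vertex, depending on the history,
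whenever the play is at a player-1 vertex. The \emph{round-robin strategy on}
$W\subseteq V$ lets each player-1 vertex cycle through its successors in $W$, and moves
arbitrarily if there are none.

\para{Objectives and winning sets.}
An objective is a set of plays. $\Reach(T)$ consists of the plays that visit $T$, and
$\Buchi(T)$ of those with $\Inf\cap T\neq\emptyset$. Their complements are
$\Safety(T)$ and $\coBuchi(T)$. A pair $(L,U)$ of vertex sets defines the
\emph{one-pair Streett} objective $\coBuchi(L)\cup\Buchi(U)$ and its complement, the
\emph{one-pair Rabin} objective. Conjunctions and disjunctive objectives are
intersections and unions. A \emph{Streett} objective is a conjunction of one-pair
Streett objectives, and a \emph{Rabin} objective is a union of one-pair Rabin
objectives. We assume $k=O(b+1)$, as repeated empty sets or pairs can be dropped.

A vertex \emph{wins} $\psi$ if some strategy satisfies $\psi$ from it almost surely,
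and $\Win(\psi)$ is the set of these vertices. The winning set of the disjunctive
query over $\psi_1,\dots,\psi_k$ is $\bigcup_i\Win(\psi_i)$. On a graph a strategy
determines the play, so this set equals $\Win(\bigcup_i\psi_i)$.

\para{End-components.}
A set $X$ is a \emph{trap} if each of its vertices has a successor in $X$ and each of
its random vertices has all successors in $X$. An \emph{end-component} (EC) is a
non-empty trap $X$ with $G[X]$ strongly connected. The union of two intersecting ECs
is an EC, so the \emph{maximal} ECs (MECs) are disjoint. We take $\MEC\ge m$. In a
graph the MECs are the strongly connected components that contain an edge, so there
$\MEC=O(m)$~\cite{Tarjan}. The next two lemmas are standard; see~\cite{CY,dA}.

\begin{lemma}\label{lem:inf}
\textup{(a)} Under every strategy, $\Inf$ is almost surely an EC.
\textup{(b)} From any vertex of an EC $X$, the round-robin strategy on $X$ stays in
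$X$ and almost surely has $\Inf=X$.
\end{lemma}
\begin{proof}
(a) For every play, $G[\Inf]$ is strongly connected and has an edge. Let $(u,v)$ be an
edge of probability $p$ at a random vertex $u$. The probability that, after a given
time, $u$ is left $j$ times without using this edge is at most $(1-p)^j$. Letting
$j\to\infty$ and taking a union over all times and edges shows that almost surely
$u\in\Inf$ implies $v\in\Inf$.

(b) The play stays in $X$ because $X$ is a trap. By (a) and the choice of strategy,
almost surely no edge leads from $\Inf$ to $X\setminus\Inf$. As $G[X]$ is strongly
connected, $\Inf=X$.
\end{proof}

\begin{lemma}\label{lem:trap}
The largest trap inside a set $S$ can be found in time linear in the number of edges
incident to $S$. It equals $\Win(\Safety(V\setminus S))$, and it is non-empty iff $S$
contains an EC.
\end{lemma}
\begin{proof}
Repeatedly delete from $S$ a vertex that violates the trap condition, keeping a count
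of the surviving successors of each vertex. No trap inside $S$ loses a vertex.
Player~1 can stay in any trap, and the set of vertices from which the play can be kept
in $S$ almost surely is itself a trap. Finally, a bottom strongly connected component
of a non-empty trap is an EC.
\end{proof}

\subsection{Conjectured Lower Bounds}

\emph{Triangle detection} asks whether a loop-free directed graph on $N$ vertices has
edges $(x,y)$, $(y,z)$, $(z,x)$. The combinatorial Boolean matrix multiplication
conjecture is equivalent to the claim that this has no combinatorial
$O(N^{3-\varepsilon})$ time algorithm for any $\varepsilon>0$~\cite{VW}. As usual,
``combinatorial'' excludes fast matrix multiplication.
\emph{Orthogonal Vectors} (OV) asks whether two sets $S_1,S_2\subseteq\{0,1\}^d$ of
size at most $N$, with $d=O(\log N)$, contain $x\in S_1$ and $y\in S_2$ with
$\sum_jx_jy_j=0$. The OV conjecture says that no $\varepsilon>0$ admits
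$O(N^{2-\varepsilon})$ time algorithms for all such $d$. It is implied by the Strong
Exponential Time Hypothesis (SETH)~\cite{Williams}.

\begin{definition}\label{def:hard}
Consider reductions that output one instance of a problem together with a vertex $s$
that is winning iff the input is a yes-instance. The problem is \emph{triangle-hard} if
there is such a reduction from triangle detection that is combinatorial, takes $O(N^2)$
time, and has $n,k=\Theta(N)$ and $m=\Theta(N^2)$. It is \emph{OV-hard} if there is one
from OV that takes $O(N\log N)$ time and has $n,k=O(N)$ and $m,b=O(N\log N)$.
\end{definition}

Substituting these parameters gives items 1 and 2 of Theorem~\ref{thm:main}.

\begin{remark}
Refutations of several fine-grained hypotheses, SETH among them, were announced in
October 2026; see the introduction of~\cite{Chukhin}. We neither use nor assess these
announcements. Hardness in the sense of Definition~\ref{def:hard} is unconditional,
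but it yields a lower bound only if the corresponding conjecture holds.
\end{remark}

\section{Safety Objectives}\label{sec:safety}

The upper bounds for safety follow from Lemma~\ref{lem:trap}. Apply it once, to the
complement of $\bigcup_iT_i$, for a conjunction, and $k$ times for a disjunctive query.
We turn to the lower bounds.

\begin{theorem}\label{thm:safety}
Disjunctive objectives and queries over safety, coB\"uchi, one-pair Streett, or
one-pair Rabin objectives are triangle-hard on graphs. They are OV-hard on MDPs, even
if every defining set has at most one element. The same holds for deciding whether the
winning set is non-empty.
\end{theorem}

All these problems coincide on the MDPs we are going to build. One-pair Streett
objectives need no separate treatment, since the pair $(T,\emptyset)$ defines
$\coBuchi(T)$.

\begin{lemma}\label{lem:hub}
Suppose that every cycle contains the vertex $s$. Let $\psi_i$ be $\Safety(T_i)$,
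$\coBuchi(T_i)$, or the one-pair Rabin objective of $(\{s\},T_i)$. For both the
disjunctive objective and the disjunctive query over the $\psi_i$, the following are
equivalent: \textup{(1)}~some EC is disjoint from some $T_i$; \textup{(2)}~$s$ is
winning; \textup{(3)}~some vertex is winning.
\end{lemma}
\begin{proof}
An EC as in (1) contains $s$, so $s$ wins $\psi_i$ by Lemma~\ref{lem:inf}(b). Thus (1)
implies (2), which implies (3). Given (3), under some strategy $\Inf$ almost surely
misses some $T_i$, and Lemma~\ref{lem:inf}(a) gives~(1).
\end{proof}

\begin{reduction}\label{red:base}
The MDP consists of a vertex $s$ and two layers $A$ and $B$. It has all edges from $s$
to $A$, all edges from $B$ to $s$, and a set $F$ of edges from $A$ to $B$.
\begin{itemize}
\item \emph{Triangles.} We may assume that the input graph $H$ has $\Theta(N^2)$ edges
and no sink. To ensure this, add a disjoint bidirected $K_{N,N}$ and an edge from every
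old vertex to one new vertex, which creates no triangle. Let $A$ and $B$ be copies of
$V(H)$ and let $F=E(H)$. No vertex is random. For $z\in V(H)$ put
\[
T_z=\{x\in A\mid (z,x)\notin E(H)\}\cup\{y\in B\mid (y,z)\notin E(H)\}.
\]
\item \emph{Orthogonal vectors.} We may assume that $S_1,S_2\ne\emptyset$ and
$0\notin S_1$. Let $A=S_1$, $B=\{1,\dots,d\}$, and $F=\{(x,j)\mid x_j=1\}$. The random
vertices are those of $A$. For $y\in S_2$ put $T_y=\{j\mid y_j=1\}$.
\end{itemize}
\end{reduction}

\begin{proof}[Proof of Theorem~\ref{thm:safety}]
The sizes are those of Definition~\ref{def:hard}, and every cycle contains $s$. It
suffices to test condition (1) of Lemma~\ref{lem:hub} on the inclusion-minimal ECs. In
the first case these are the sets $\{s,x,y\}$ with $(x,y)\in F$, and such a set misses
$T_z$ iff $x,y,z$ is a triangle. In the second case they are the sets
$X_x=\{s,x\}\cup\{j\mid x_j=1\}$, and $X_x$ misses $T_y$ iff $x$ and $y$ are orthogonal.

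To obtain singletons in the second case, make $B$ random as well. For each $y\in S_2$
add a vertex $t_y$ with edges from all of $T_y$ and an edge to $s$. Every cycle still
contains $s$, and the minimal EC $X_x$ gains exactly those $t_y$ for which it meets
$T_y$. So $\{t_y\}$ can replace $T_y$.
\end{proof}

\begin{remark}
As in~\cite{CDHL}, target sets of size $O(\log n)$ suffice for triangles. Delete the
edges at $s$. For each $z$ add a vertex $p_z$ with edges to $A\setminus T_z$ and a
vertex $q_z$ with edges from $B\setminus T_z$. Connect $s$ to the $p_z$, and the $q_z$
to $s$, by two balanced binary trees. Let the new target set for $z$ consist of the
siblings of the vertices on the tree paths of $p_z$ and $q_z$. A simple cycle misses it
iff it passes through $p_z$ and $q_z$, and such a cycle exists iff $z$ lies in a
triangle.
\end{remark}

\section{Reachability in MDPs}\label{sec:reach}

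\subsection{Algorithm}

\begin{theorem}\label{thm:reach}
Given the MECs, $\Win(\Reach(T))$ can be computed in $O(m)$ time. Hence disjunctive
reachability queries take $O(km+\MEC)$ time, and the disjunctive objective
$\Reach(\bigcup_iT_i)$ takes $O(\MEC+b)$ time.
\end{theorem}

Partition $V$ into \emph{parts}: the MECs, and a singleton for each remaining vertex.

\begin{algo}\label{alg:reach}
Start with $Z=\emptyset$. As long as possible, add to $Z$ a further part $X$ with
$X\cap T=\emptyset$ such that
\begin{itemize}
\item[(i)] all edges leaving $X$, if there are any, end in $Z$, or
\item[(ii)] $X$ is a single random vertex with a successor in $Z$.
\end{itemize}
Return $W=V\setminus Z$.
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:reach}]
Each part counts its leaving edges that do not yet end in $Z$. The incoming edges of a
vertex are scanned once, when it joins $Z$. This takes $O(m)$ time.

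\emph{No vertex of $Z$ wins.} Fix $v\in Z$ and a strategy. Among the finite paths from
$v$ that have positive probability and stay in $Z$, choose one ending in a part $X$
that was added as early as possible. Rule (ii) would let us extend the path to an
earlier part, so $X$ was added by rule (i). Thus all edges leaving $X$ enter earlier
parts, and by the choice of $X$ the play almost surely stays in $X$ after this path.
Such a play misses $T$, because $Z\cap T=\emptyset$.

\emph{Every vertex of $W$ wins.} Each vertex of $W\setminus T$ has a successor in $W$,
and has all successors in $W$ if it is random. In a MEC this holds by definition, and
elsewhere because neither rule applies. So the round-robin strategy on $W$ stays in $W$
until it visits $T$. Suppose it misses $T$ with positive probability. By
Lemma~\ref{lem:inf}(a), for some such play $\Inf$ is an EC $I\subseteq W\setminus T$,
and by the choice of strategy no edge leads from $I$ to $W\setminus I$. The MEC
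containing $I$ lies in $W$ and is strongly connected, so it equals $I$. But then rule
(i) applies to $I$, a contradiction.
\end{proof}

\subsection{Conditional Lower Bounds}

\begin{theorem}\label{thm:reachhard}
Disjunctive reachability and B\"uchi queries on MDPs are triangle-hard and OV-hard,
even with singleton target sets.
\end{theorem}

\begin{reduction}
Take the MDP $P$ of Reduction~\ref{red:base}. Let $D=A\cup B$ for triangles and $D=B$
for OV, so that $D$ contains every $T_i$ and meets every cycle. Build $\widehat P$ as
follows. For each $i$ add a vertex $g_i$ whose only outgoing edge is a loop. For each
$u\in D$ redirect the edges into $u$ to a new random vertex $u'$, which moves to $u$ or
to a new player-1 vertex $\hat u$ with probability $1/2$ each. Give $\hat u$ a loop and
an edge to every $g_i$ with $u\notin T_i$.
\end{reduction}

\begin{proof}[Proof of Theorem~\ref{thm:reachhard}]
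We added $O(k+|D|)$ vertices and $O(k|D|)$ edges, which Definition~\ref{def:hard}
permits. Also $\Reach(\{g_i\})=\Buchi(\{g_i\})$. By the proof of
Theorem~\ref{thm:safety}, it suffices to show that $s$ wins $\Safety(T_i)$ in $P$ iff
it wins $\Reach(\{g_i\})$ in $\widehat P$.

Given a strategy that avoids $T_i$ in $P$, follow it in $\widehat P$. Since $D$ meets
every cycle, the play is almost surely diverted to some $\hat u$. Then $u\notin T_i$,
and player~1 moves to $g_i$. Conversely, given a winning strategy in $\widehat P$,
follow it in $P$ as if no diversion ever happened. If this visited some $u\in T_i$ with
positive probability, then the play in $\widehat P$ would visit $u'$, and hence
$\hat u$, with positive probability. But $\hat u$ has no path to $g_i$.
\end{proof}

\begin{remark}\label{rem:nonempty}
In~\cite{CDHL} the lower bounds for these two problems are also asserted for
non-emptiness of the winning set. That clause should be dropped. For reachability the
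winning set is non-empty iff some $T_i$ is. For B\"uchi it is non-empty iff some MEC
meets some $T_i$ (Lemma~\ref{lem:inf}), which can be tested in $O(\MEC+b)$ time.
\end{remark}

\section{Algorithm for MDPs with Streett Objectives}\label{sec:streett}

\begin{theorem}\label{thm:streett}
The MECs of an MDP can be computed in $O(\min(n^2,m^{3/2}))$ time. The winning set of
the Streett objective with pairs $(L_1,U_1),\dots,(L_k,U_k)$ can be computed in
$O(\min(n^2,m^{3/2})+b\log n)$ time.
\end{theorem}

We first reduce the problem to finding good end-components. We then give the
refinement loop, and finally its search routine for dense and for sparse MDPs.

\subsection{Good End-Components}

Let $\psi$ be an objective that depends only on $\Inf$. An EC $X$ is \emph{good} if the
plays with $\Inf=X$ satisfy $\psi$. For a Streett objective this means that $X$ meets
$U_i$ whenever it meets $L_i$. A MEC is \emph{winning} if it contains a good EC. The
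following reduction is classical~\cite{CY,dA}.

\begin{lemma}\label{lem:good}
If $T$ is the union of the winning MECs, then $\Win(\psi)=\Win(\Reach(T))$.
\end{lemma}
\begin{proof}
Under a strategy that wins $\psi$, the set $\Inf$ is almost surely a good EC by
Lemma~\ref{lem:inf}(a), so $T$ is reached. Conversely, on entering a winning MEC, play
round-robin on it until a fixed good EC $X$ inside it is visited, and then play
round-robin on $X$. By Lemma~\ref{lem:inf}(b), almost surely $\Inf=X$.
\end{proof}

\subsection{The Refinement Algorithm}

We maintain a partition of $V$ into \emph{blocks}. Two notions tell us where a block
$S$ may be cut.
\begin{itemize}
\item A vertex $v\in S$ is \emph{bad} if it is random and has a successor outside $S$,
or if $v\in L_i$ and $S\cap U_i=\emptyset$ for some $i$. Blocks only shrink, so a bad
vertex stays bad.
\item A set $\emptyset\ne C\subsetneq S$ is a \emph{side} of $S$ if no edge of $G[S]$
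leaves $C$ or no edge of $G[S]$ enters $C$. In that case $S\setminus C$ is a side too.
\end{itemize}
A block is \emph{open} or \emph{closed}. To \emph{split off} $C$ is to replace $S$ by
the two open blocks $C$ and $S\setminus C$. The routine \textsc{Quick}$(S)$, specified
later, either returns a side of $S$ or fails. It matters only for the running time.

\begin{algo}\label{alg:refine}
Start with the single open block $V$. While there is an open block $S$:
\begin{enumerate}
\item If $|S|>1$ and $S$ has a bad vertex $v$, split off $\{v\}$.
\item Otherwise, if \textsc{Quick}$(S)$ returns a side, split it off.
\item Otherwise, search $G[S]$ forwards and backwards from any one vertex. If one of
the two reached sets differs from $S$, it is a side; split it off. If not, close $S$.
\end{enumerate}
Return the blocks that contain an edge and no bad vertex.
\end{algo}

There are fewer than $n$ splits. Each pair of vertices is separated at most once, so
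\begin{equation}\label{eq:pairs}
\sum_{\text{splits}}|C|\cdot|S\setminus C|\le n^2 .
\end{equation}

\begin{proposition}[Runtime of the Bookkeeping]\label{prop:book}
Apart from the searches in Steps 2 and 3, Algorithm~\ref{alg:refine} takes
$O(\min(n^2,m\log n)+b\log n)$ time.
\end{proposition}
\begin{proof}
A block $S$ stores its size, its vertices, its bad vertices, and the incoming and
outgoing adjacency lists of $G[S]$. All lists are doubly linked, the two entries of an
edge point to each other, and each vertex knows its block. In a split we move the
smaller half $C$ to a new block and leave the larger half in place. (If a search hands
us the larger half, listing the smaller one takes $O(|S|)$ time, which we charge to
that search.) Thus each vertex moves at most $\log_2n$ times.

\emph{Edges.} We scan the edges at $C$, delete those between the two halves, and flag
the random tails of deleted edges as bad. By the bound on moves this takes $O(m\log n)$
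time in total. It also takes $O(|C|\cdot|S|)=O(|C|\cdot|S\setminus C|)$ time per split,
which sums to $O(n^2)$ by~\eqref{eq:pairs}.

\emph{Pairs.} For each block $S$ and each $i$ such that $S$ meets $L_i\cup U_i$, a
record holds the counter $|S\cap U_i|$ and a list of $S\cap L_i$. Each of the $b$
occurrences of a vertex in a pair points to its record and, for $L_i$, to its list
entry. A split transfers the occurrences in $C$ to new records, which are located
through a scratch array indexed by $i$ whose used cells are then reset. This takes
constant time per occurrence, hence $O(b\log n)$ in total. After the initialization and
after each split we inspect the records just created or changed. If a counter is zero,
we flag the listed vertices as bad and discard these occurrences permanently, at a
total cost of $O(b)$.
\end{proof}

\begin{proposition}[Correctness]\label{prop:correct}
Every returned block is a good EC, and every good EC lies in a returned block.
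\end{proposition}
\begin{proof}
A closed block is strongly connected. If it has an edge and no bad vertex, it is a good
EC by the definition of a bad vertex.

Let $X$ be a good EC inside a block $S$. It contains no bad vertex, and being strongly
connected it cannot meet both a side of $S$ and its complement. So no split divides
$X$. The final block containing $X$ has an edge. It has no bad vertex, either because
it is a singleton and thus equal to $X$, or because Step~1 did not apply when it was
closed.
\end{proof}

\subsection{Dense MDPs}

A small set with no leaving edge contains only vertices of small out-degree. We look
for such a set with a growing degree threshold.

\begin{algo}[\textsc{Quick}$(S)$ for dense MDPs]\label{alg:dense}
For $\ell=1,2,4,\dots$, and for $H$ equal to $G[S]$ and then to its reverse:
\begin{itemize}
\item Let $R$ be the set of vertices of out-degree at least $\ell$ in $H$. If
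$R=\emptyset$, stop and fail.
\item Let $C$ be the set of vertices with no path to $R$ in $H$. If $C\ne\emptyset$,
return $C$.
\end{itemize}
\end{algo}

A returned set misses $R\neq\emptyset$ and no edge of $H$ leaves it, so it is a side.

\begin{proposition}[Runtime for Dense MDPs]\label{prop:dense}
With Algorithm~\ref{alg:dense}, the searches in Steps 2 and 3 take $O(n^2)$ time in
total.
\end{proposition}
\begin{proof}
Reading at most $\ell$ outgoing edges per vertex identifies $R$ and collects all edges
with tail outside $R$. A backward search from $R$ along these edges finds
$S\setminus C$. So threshold $\ell$ costs $O(\ell|S|)$. Now let $\ell$ be the last
threshold of a call. Summing a geometric series, the whole call costs $O(\ell|S|)$. If
it fails, then $e(S)<\ell|S|$, so Step~3 costs $O(\ell|S|)$ as well.

Every side of $S$, and $S$ itself, has at least $\ell/2$ vertices. This is trivial for
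$\ell=1$. Otherwise choose the direction $H$ in which no edge leaves the set. At
threshold $\ell/2$ its vertices had paths in $H$ to a vertex with at least $\ell/2$
successors, and all these successors belong to the set.

Hence if $S$ is split into sides $C,C'$ with $|C|\le|C'|$, then
$\ell|S|\le 2|C|\cdot2|C'|$, and these costs sum to $O(n^2)$ by~\eqref{eq:pairs}. If
$S$ is closed, then $\ell|S|\le2|S|^2$, and closed blocks are disjoint.
\end{proof}

\subsection{Sparse MDPs}

A new side can appear only where an edge was deleted, so we search from there. Let
$\Delta=\lceil\sqrt m\,\rceil$. Initially all vertices are \emph{marked}, and whenever
a split deletes an edge we mark both its ends. Each block lists its marked vertices in
the same way as its bad ones, within the time of Proposition~\ref{prop:book}.

\begin{algo}[\textsc{Quick}$(S)$ for sparse MDPs]\label{alg:sparse}
While $S$ has a marked vertex $v$:
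\begin{itemize}
\item Search $G[S]$ forwards and backwards from $v$, abandoning a search as soon as it
needs more than $\Delta$ edges.
\item If a search finishes with a reached set $C\ne S$, return $C$. Otherwise unmark $v$.
\end{itemize}
When no marked vertex is left in $S$, fail.
\end{algo}

\begin{lemma}[Mark Invariant]\label{lem:mark}
At all times, every side $C$ of a block with $e(C)\le\Delta$ contains a marked vertex.
\end{lemma}
\begin{proof}
This holds initially. No vertex of such a side gets unmarked, because one of its two
searches stays inside $C$ and finishes. After a split, let $C$ be such a side of one of
the new blocks. If the split deleted an edge incident to $C$, then $C$ has just received
a mark. Otherwise $C$ was already a side of the old block and still has its mark.
\end{proof}

\begin{proposition}[Runtime for Sparse MDPs]\label{prop:sparse}
With Algorithm~\ref{alg:sparse}, the searches in Steps 2 and 3 take $O(m^{3/2})$ time
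in total.
\end{proposition}
\begin{proof}
A pass through the loop of Algorithm~\ref{alg:sparse} costs $O(\Delta)$. It either
causes a split or removes one of the at most $n+2m$ marks ever placed. So Step~2 costs
$O(m\Delta)$ in total.

Step~3 costs $O(|S|+e(S))$, which sums to $O(m)$ over the executions that close a block.
If it splits $S$, then $S$ had no marked vertex, so by Lemma~\ref{lem:mark} both halves
contain more than $\Delta$ edges. Such a split lowers the potential
\[
\sum_{\text{blocks }S}\max(e(S)-\Delta,\,0)
\]
by at least $\Delta$. The potential starts below $m$ and no split raises it. Hence
Step~3 makes at most $m/\Delta$ splits, each at cost $O(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:streett}]
Use Algorithm~\ref{alg:dense} if $n^2\le m^{3/2}$ and Algorithm~\ref{alg:sparse}
otherwise. First run Algorithm~\ref{alg:refine} with no pairs. Then every EC is good,
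so by Proposition~\ref{prop:correct} it returns the MECs. Run it again with the given
pairs. The winning MECs are those containing a returned block, and
Lemma~\ref{lem:good} and Theorem~\ref{thm:reach} give the winning set in $O(m)$ further
time. Propositions~\ref{prop:book}, \ref{prop:dense}, and~\ref{prop:sparse} bound the
two runs.
\end{proof}

\section{MDPs with Rabin, B\"uchi, and coB\"uchi Objectives}\label{sec:rabin}

The lower bounds for these objectives were proved in Theorems~\ref{thm:safety}
and~\ref{thm:reachhard}. Here are the upper bounds.

\begin{theorem}\label{thm:rabin}
On MDPs the winning set can be computed in time
\begin{enumerate}
\item $O(km+\MEC)$ for disjunctive objectives and queries over B\"uchi, coB\"uchi, or
one-pair Streett objectives;
\item $O(\MEC+b)$ for disjunctive B\"uchi objectives and for conjunctions of B\"uchi,
coB\"uchi, or one-pair Rabin objectives;
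\item $O(k\cdot\MEC)$ for Rabin objectives and disjunctive queries over one-pair Rabin
objectives.
\end{enumerate}
\end{theorem}
\begin{proof}
Compute the MECs once. By Lemma~\ref{lem:good} and Theorem~\ref{thm:reach} it suffices
to decide which of them are winning; an objective then needs $O(m)$ further time and a
query $O(km)$. A MEC is winning for a union of objectives iff it is winning for one of
them.

(1) A MEC $X$ is winning for $\Buchi(T)$ iff it meets $T$, and for $\coBuchi(T)$ iff
$X\setminus T$ contains an EC. By Lemma~\ref{lem:trap}, either test takes $O(m)$ time
for all MECs together. A one-pair Streett objective is a union of one objective of each
kind.

(2) A union of B\"uchi objectives and a conjunction of coB\"uchi objectives are single
objectives with target $\bigcup_iT_i$. For a conjunction of one-pair Rabin objectives
let $U=\bigcup_iU_i$; the case $U=\emptyset$ is a conjunction of B\"uchi objectives.
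Replace the outgoing edges of each vertex of $U$ by a loop and compute MECs again. Those
outside $U$ are maximal among the ECs of $P$ that miss $U$. A MEC of $P$ is winning iff
it contains one of them that meets every $L_i$, which one scan of the sets $L_i$
decides.

(3) Apply (2) to each pair separately.
\end{proof}

\begin{remark}
The step used in (2) also gives the bound $O(k(\MEC+b))$ for $k\ge1$ Streett pairs
noted in~\cite{CDHL}. Start with $U=\emptyset$. In each round compute the maximal ECs
$X$ missing $U$, and add $X\cap L_i$ to $U$ whenever $X\cap U_i=\emptyset$. No good EC
ever meets $U$. In each round every $X$ either is good and stays unchanged, or loses all
its vertices in some $L_i$ that it met. So after $k+1$ rounds only good ECs remain.
\end{remark}

On graphs $\MEC=O(m)$ and disjunctive queries agree with disjunctive objectives. This
gives all running times for graphs in Table~\ref{tab:main} except the following one.

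\section{Algorithm for Graphs with Singleton coB\"uchi Objectives}\label{sec:singleton}

\begin{theorem}
For a graph and distinct vertices $t_1,\dots,t_k$, the winning set of
$\bigcup_i\coBuchi(\{t_i\})$ can be computed in $O(m)$ time.
\end{theorem}
\begin{proof}
Again it suffices to find the winning MECs, that is, those with a simple cycle that
misses some $t_i$. Only a MEC $X$ containing $t_1$ can fail to be winning. If
$G[X\setminus\{t_1\}]$ has a cycle, then $X$ is winning. Otherwise give an edge weight~1
if its head is some $t_i$ and weight~0 if not. Divide $t_1$ into a source with its
outgoing edges and a sink with its incoming edges. This makes $G[X]$ acyclic and turns
its simple cycles into the source--sink paths. So $X$ is winning iff the lightest such
path has weight less than $k$, which one pass in topological order decides.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

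\section{Conclusion}

The separations of~\cite{CDHL} come down to two ways of searching for an end-component.
For a Streett objective, a vertex ruled out by one pair is ruled out for all, so a
single partition can be refined throughout. For a disjunction of safety or coB\"uchi
objectives each disjunct rules out its own vertices, and two layers are already enough
to encode triangles and orthogonal vectors. We leave open whether an equally elementary
routine \textsc{Quick} can reach the near-linear time of~\cite{CDHS}.

\end{document}
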